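\documentclass[11pt]{amsart}

\usepackage{amsthm,amssymb,enumitem}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{}[theorem]

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ba}{\backslash}

\title{A short proof of the fan-extension theorem for fragile matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a $3$-connected member of a minor-closed class of fragile matroids.
Chun, Chun, Mayhew, and Van Zwam gave a finite test for whether all the
$3$-connected members that have $N$ as a minor arise from $N$ by lengthening
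fans: it is enough to inspect those with at most two extra elements.
We give a short, self-contained proof of their theorem, under a slightly
weaker assumption on the small matroids.
\end{abstract}

\maketitle

\section{Introduction}

Fix a set $\cS$ of matroids.
A matroid $M$ is called \emph{$\cS$-fragile} when it has no element $e$ such
that $M\ba e$ and $M/e$ each have a minor isomorphic to a member of $\cS$.
Particular classes of fragile matroids were described by Oxley \cite{Oxl90},
by Truemper \cite{Tru92}, and by Kingan and Lemos \cite{KL02}.
Such descriptions are an ingredient in excluded-minor theorems.
For instance, the work of Brettell, Oxley, Semple, and Whittle on $2$-regular
matroids \cite{BOSW} draws on a structure theorem for
$\{U_{2,5},U_{3,5}\}$-fragile matroids due to Clark, Mayhew, Van Zwam, and
Whittle \cite{CMZW}.

The large members of a fragile class often differ from a small member $N$ only
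in the lengths of certain fans.
Chun, Chun, Mayhew, and Van Zwam \cite{CCMZ} call these matroids
\emph{fan-extensions} of $N$ (see Section~\ref{defs}).
They showed that a finite computation can confirm that a class behaves in this
way, and the computations behind \cite{CMZW} use their result \cite{CCCMWZ}.

Fragility enters only through connectivity.
A connected matroid is \emph{$3$-connected up to series and parallel sets} if
each of its $2$-separations has a side $Z$ with $r(Z)=1$ or $r^{*}(Z)=1$.
When the members of $\cS$ are $3$-connected and have at least four elements,
this holds for all $\cS$-fragile matroids with a minor isomorphic to a member
of $\cS$ (see \cite[Proposition~1.1]{CCMZ}).

\begin{theorem}[{\cite[Theorems~1.2 and~6.10]{CCMZ}}]
\label{main}
Suppose that $\cM$ is a class of matroids closed under minors and isomorphism,
that $N$ is a $3$-connected member of $\cM$ with at least four elements, other
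than a wheel or a whirl, and that $\cF_{N}$ is a family of pairwise disjoint
fans of $N$.
Suppose also that the members of $\cM$ having $N$ as a minor are all
$3$-connected up to series and parallel sets.
If some $3$-connected $M\in\cM$ has $N$ as a minor but fails to be a
fan-extension of $N$ relative to $\cF_{N}$, then $M$ can be chosen so that
$|E(M)|-|E(N)|\leq 2$.
\end{theorem}

We obtain this from the slightly stronger Theorem~\ref{strong}, in which the
small matroids need only have covering families.
Examples in \cite{CCMZ} show that the bound cannot be lowered.

The one earlier proof we know of is the original.
It removes an element from a minimal counterexample and analyses the fans of
the resulting matroid, in a long sequence of lemmas
\cite[Lemmas~6.11--6.20]{CCMZ}.
Much of the effort goes into showing that a counterexample remains one when
its elements are relabeled.
We never need to know this.
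Instead we look directly for a fan of $M$ that can be shortened.
If a triangle in a member of $\cF_{N}$ grows into a larger circuit of $M$, we
split that circuit into two smaller circuits of the same kind, and induction
yields a $5$-element fan (Lemma~\ref{five}).
If the members of $\cF_{N}$ are all fans of $M$, then either a different copy
of $N$ puts us back in the first case, or a fan of a single-element extension
or coextension of $N$ survives in $M$ (Lemma~\ref{meets}).

Several ingredients come from \cite{CCMZ}.
The device of moving two elements along a fan by relabeling is used there in
Lemmas~6.13--6.16.
Our Propositions~\ref{basic}--\ref{pair} and~\ref{roles} are versions of
elementary facts in Sections~5 and~6 of that paper, and the basic theory of
fans goes back to Oxley and Wu \cite{OW00}.
The small configurations excluded in Lemmas~\ref{five} and~\ref{shorten} have
counterparts in \cite[Lemmas~6.16 and~6.18]{CCMZ}.
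We prove everything that we use, apart from textbook material.

Section~\ref{defs} contains the definitions, Section~\ref{fans} collects facts
about fans, and Section~\ref{proof} proves the theorem.

\section{Fan-extensions}
\label{defs}

We follow the notation of Oxley \cite{Oxl11}.
In particular, $\lambda(Z)=r(Z)+r^{*}(Z)-|Z|$, and \emph{orthogonality} is the
fact that a circuit and a cocircuit never share exactly one element.
Minors are labeled: $M$ has $N$ as a minor if $N=M/C\ba D$ for some $C$
and~$D$.
From here on, $\cM$, $N$, and $\cF_{N}$ are as in Theorem~\ref{main}.
Since $N$ is not the whirl $U_{2,4}$, it has at least five elements.

\begin{definition}
A \emph{fan} is a sequence $(e_{1},\ldots,e_{n})$ of $n\geq 3$ distinct
elements in which the triples $\{e_{i},e_{i+1},e_{i+2}\}$ are alternately
triangles and triads, beginning with either.
Its elements are alternately \emph{spokes} and \emph{rims}, the middle element
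of each of these triangles being a rim, and that of each triad a spoke.
\end{definition}

The elements $e_{1}$ and $e_{n}$ are the \emph{ends}, and the others are
\emph{internal}.
We reverse fans freely.
An \emph{interval} is a contiguous subsequence.
A \emph{pair} of a fan is a set $\{c,d\}$ of two consecutive elements, and we
always write the rim first.
A sequence is \emph{consistent} with a fan if it is a subsequence, not
necessarily contiguous, of that fan or its reversal.

Let $M$ and $M'$ be $3$-connected, and let $G$ be a fan of $M$.
Suppose that either
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|G|\geq 4$, and $M'$ is obtained from $M$ by deleting an end of $G$ that
is a spoke, or by contracting an end that is a rim; or
\item $|G|\geq 5$, and $M'=M/c\ba d$ for a pair $\{c,d\}$ of $G$.
\end{enumerate}
What remains of $G$ is a fan $G'$ of $M'$ (see Proposition~\ref{slide}), and we
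say that $M$ is obtained from $M'$ by \emph{lengthening} $G'$ to $G$.

\begin{definition}
Let $M$ have $N$ as a minor.
A \emph{covering family} of $M$ consists of pairwise disjoint fans $G_{F}$ of
$M$, one for each $F\in\cF_{N}$, such that $F$ is consistent with $G_{F}$, and
the union of these fans contains $E(M)-E(N)$.
The \emph{fan-extensions} of $N$ relative to $\cF_{N}$ are the matroids that
can be reached from $N$ by zero or more steps, each of which lengthens a member
of some covering family of the current matroid.
\end{definition}

\begin{proposition}
\label{cover}
Every fan-extension of $N$ has a covering family.
\end{proposition}

\begin{proof}
The family $\cF_{N}$ is a covering family of $N$.
When a member $G'$ of a covering family is lengthened to $G$, any new rim lies
in a triad of $G$ and any new spoke lies in a triangle of $G$.
By orthogonality, the triangles and triads disjoint from $G'$ survive.
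So replacing $G'$ by $G$ gives a covering family.
\end{proof}

The wording in \cite{CCMZ} asks that a covering family have $|\cF_{N}|$
members, and that each $F\in\cF_{N}$ be consistent with one of them.
The proofs there treat this as a one-to-one correspondence (see, for example,
the start of the proof of \cite[Proposition~6.5]{CCMZ}), and we have made that
explicit.

The theorem is false without this convention.
Delete the edges of three vertex-disjoint triangles from $K_{20}$, and for each
triangle add a new vertex adjacent to its three vertices.
Take three further vertices $a$, $b$, and $h$ of $K_{20}$, join $a$ to $b$ by a
new path with four internal vertices, and join these four to $h$.
Let $N$ be the cycle matroid, and form $\cF_{N}$ by cutting the $9$-element fan
just created into three intervals of length three.
Obtain $M$ by restoring one edge of each deleted triangle, and let $\cM$
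consist of the matroids isomorphic to minors of $M$.
As $N$ has three triads that meet no triangle, no other minor of $M$ is
isomorphic to $N$.
If the $9$-element fan could serve as a single member of a covering family,
then the two spare members would allow us to restore any two of the three
edges, but not all three.

\section{Results on fans}
\label{fans}

A \emph{host} is a $3$-connected member of $\cM$ that has $N$ as a minor.
A member of $\cM$ with $N$ as a minor is connected, and it is a host as soon as
it is simple and cosimple.
A \emph{copy} of $N$ in $M$ is a minor of $M$ together with an isomorphism from
$N$ onto it.
Because $\cM$ is closed under isomorphism, whatever we prove about hosts
applies equally with any copy in the place of $N$.
Our hypotheses are also preserved when $\cM$ and $N$ are dualized, so we use
the duals of our results freely.

\begin{proposition}
\label{basic}
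Let $M\in\cM$ contain a copy of $N$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item No triangle of $M$ contains a cocircuit.
\item If $M$ is simple, and two distinct triangles share two elements, then no
triad meets their union.
\end{enumerate}
\end{proposition}

\begin{proof}
If a triangle $T$ contains a cocircuit, then $\lambda(T)=r^{*}(T)-1\leq 1$.
As $M$ is connected, $r^{*}(T)=2$.
The complement of $T$ contains two elements of the copy of $N$, so it too has
rank at least two in both $M$ and $M^{*}$.
This is a $2$-separation of a forbidden kind.
In (ii), the union is a $4$-point line.
By orthogonality, a triad meeting it lies inside it, contrary to (i).
\end{proof}

We use two standard facts about wheels and whirls.
First, their $3$-connected minors with at least four elements are wheels or
whirls, so no host is a wheel or a whirl.
Second, a $3$-connected matroid with at least five elements, each of which lies
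in both a triangle and a triad, is a wheel or a whirl.
This is a case of Tutte's Wheels-and-Whirls Theorem
\cite{Tut66}, \cite[Theorem~8.8.4]{Oxl11}.

\begin{proposition}
\label{shape}
Let $G=(e_{1},\ldots,e_{n})$ be a fan of a host $M$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item At least two elements of $M$ lie outside $G$.
\item Every triangle or triad contained in $G$ is an interval of $G$.
\item At most one element $y$ makes $\{e_{n-1},e_{n},y\}$ a triangle or triad
of the type opposite to $\{e_{n-2},e_{n-1},e_{n}\}$, and for this $y$ the
sequence $(e_{1},\ldots,e_{n},y)$ is a fan.
Hence two fans with a common interval of length three are intervals of a single
fan.
\end{enumerate}
\end{proposition}

\begin{proof}
Every interval $I$ has $\lambda(I)\leq 2$, since each element after the second
lies in the closure or coclosure of its predecessors.

If (i) fails then, dropping an end if necessary, we may assume that $G$ misses
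exactly one element, $e_{0}$.
Any three cyclically consecutive elements of $(e_{0},\ldots,e_{n})$ form an
interval of $G$ or the complement of one, so they form a triangle or a triad.
Both types occur, as $n\geq 4$, so Proposition~\ref{basic}(ii) forces the types
to alternate.
Thus $M$ is a wheel or a whirl, a contradiction.

For (ii), we may assume that $T$ is a triangle in $G$ containing both ends.
If $e_{n}$ were a rim, it would lie in both the closure and the coclosure of
$G-e_{n}$, giving $\lambda(G)\leq 1$, contrary to (i).
So $e_{n}$ is a spoke, and likewise so is $e_{1}$.
If $n>3$, the third element of $T$ now lies in a triad that avoids both ends,
contrary to orthogonality.

In (iii), $y$ is unique by Proposition~\ref{basic}(ii), and $y\notin G$ by (ii)
and Proposition~\ref{basic}(i).
\end{proof}

We refer to the next result as \emph{sliding} a pair along a fan.

\begin{proposition}
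\label{slide}
Let $\{c,d\}$ and $\{c',d'\}$ be pairs of a fan $G$ in a matroid $M$.
The bijection that takes $G-\{c,d\}$ to $G-\{c',d'\}$ in order, and fixes all
elements outside $G$, is an isomorphism from $M/c\ba d$ to $M/c'\ba d'$.
If $|G|\geq 5$ and $M/c\ba d$ is simple and cosimple, then $G-\{c,d\}$ is a fan
of $M/c\ba d$, and its elements keep their roles as spokes and rims.
\end{proposition}

\begin{proof}
It is enough to compare two overlapping pairs, and by duality we may take
$c=c'$.
Then $d$ and $d'$ are parallel in $M/c$, and the first claim follows.
For the second, slide the pair to an end of $G$.
The remaining triangles stay dependent and the remaining triads stay
codependent, so they are still triangles and triads.
\end{proof}

\begin{proposition}
\label{pair}
Let $\{c,d\}$ be a pair of a fan with at least five elements in a host $M$.
If $M/c\ba d$ has $N$ as a minor, then it is a host.
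\end{proposition}

\begin{proof}
After sliding, we may assume that $(s,c,d,w)$ is an interval of the fan.
A parallel pair of $M/c\ba d$ comes from a triangle of $M$ that contains $c$
and avoids $d$.
This triangle contains $w$, by orthogonality with $\{c,d,w\}$.
So in $M\ba d$ it contains the cocircuit $\{c,w\}$, contrary to
Proposition~\ref{basic}(i).
Thus $M/c\ba d$ is simple, and dually it is cosimple.
\end{proof}

\begin{proposition}
\label{longer}
Suppose that a host $M$ is obtained from a host $M'$ by lengthening $G'$ to
$G$, and that $G'$ is an interval of a fan $L'$ of $M'$.
Then $M$ is also obtained from $M'$ by lengthening $L'$ to a fan that has $G$
as an interval.
\end{proposition}

\begin{proof}
By induction, we may assume that $L'$ is $G'$ followed by one element $y$.
Let $G=(e_{1},\ldots,e_{n})$.
It suffices to show that $(e_{1},\ldots,e_{n},y)$ is a fan of $M$, and that
$e_{n}$ is not the only element of $G-G'$.

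If $e_{n}$ is the only such element, say $M'=M/e_{n}$, then both
$\{e_{n-2},e_{n-1},y\}$ and $\{e_{n-2},e_{n-1},e_{n}\}$ are triads of $M$,
contrary to Proposition~\ref{shape}(iii).
So, by sliding and duality, we may assume that $e_{1}$ is a rim and that $M'$
is $M/e_{1}$ or $M/e_{1}\ba e_{2}$.
Let $S=\{e_{n-1},e_{n},y\}$.
If $S$ is a triangle of $M'$, then $n$ is odd, so $S$ avoids the triad
$\{e_{1},e_{2},e_{3}\}$.
By orthogonality, $S$ is a triangle of $M$.
If $S$ is a triad of $M/e_{1}$, it is a triad of $M$.
If $S$ is a triad of $M/e_{1}\ba e_{2}$, then $n$ is even and at least six, so
$S$ avoids the triangle $\{e_{2},e_{3},e_{4}\}$ and is again a triad of $M$.
\end{proof}

Whenever we consider a host $M$, we fix disjoint sets $C$ and $D$ with
$N=M/C\ba D$, and we put $X=C\cup D$.
For $Y\subseteq X$, let
\[
N[Y]=M/(C-Y)\ba (D-Y).
\]
We omit braces, writing $N[c,d]$ for example.
All these minors are connected, so $C$ is independent and $D$ is coindependent.
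Therefore, if $K$ is a circuit of $N[Y]$, then $K\cup(C-Y)$ contains a unique
circuit of $M$, which we call the \emph{lift} of $K$.
The lift contains $K$, and it meets $E(N[Y'])$ in a circuit of $N[Y']$ whenever
$Y'\supseteq Y$.
Cocircuits are lifted dually, using $D-Y$.
A pair $\{c,d\}$ of a fan is \emph{removable} if $c\in C$ and $d\in D$.

\begin{proposition}
\label{roles}
Let $G$ be a fan of a host $M$ containing at least three elements of $N$.
Then no rim of $G$ is in $D$, and no spoke is in $C$.
Every internal element of $G$ that is in $X$ belongs to a removable pair.
\end{proposition}

\begin{proof}
Let $G=(e_{1},\ldots,e_{n})$, and suppose that a rim $e_{i}$ is in $D$.
If $i+2\leq n$, then $\{e_{i+1},e_{i+2}\}$ is a series pair of $M\ba e_{i}$.
Then one of these two elements is not in $N$, and $i+2=n$ by
Proposition~\ref{basic}(i).
So in any case at most one element of $N$ follows $e_{i}$.
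Symmetrically, at most one precedes it, and this is a contradiction.
Dually, no spoke is in $C$.
If $c\in C$ is an internal rim, its two neighbors are parallel in $M/c$, so one
of them is in $X$, and hence in $D$.
The case of a spoke is dual.
\end{proof}

\begin{proposition}
\label{span}
Let $M$ be a host, and let $T=\{s,w,t\}$ be a triangle of $N$ with lift
$\{s,t\}\cup R$, where $s,t\notin R$.
Let $H$ be a fan of $M$ that has ends $s$ and $t$ and contains $w$.
Then $s$ and $t$ are spokes of $H$, its other spokes are in $D$, and its set of
rims is $R$.
\end{proposition}

\begin{proof}
By Propositions~\ref{slide}, \ref{pair}, and~\ref{roles}, we can remove
removable pairs from $H$ until we reach a fan contained in $E(N)$.
This is a fan of $N$, so it is $(s,w,t)$ by Proposition~\ref{shape}(ii).
Hence $s$ and $t$ are spokes of $H$, the element $w$ is a rim, and $H-T$
consists of spokes in $D$ and rims in $C$.
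The rims together with $s$ span $t$, so every element of $R$ is a rim.
Any two successive rims form a triad with an element of $D$.
Since $w\in R$, orthogonality shows that every rim is in $R$.
\end{proof}

\begin{proposition}
\label{triad}
Let $M$ be a host, and let $c\in C$.
If $N[c]$ is not a host, then it has a unique series pair, $\{c,u\}$.
The lift of $\{c,u\}$ meets $D$, and $N[c,d]$ is a host for every $d\in D$ in
this lift.
\end{proposition}

\begin{proof}
As $N$ is simple and cosimple, $N[c]$ is simple and has a unique series pair,
which contains $c$.
Its lift meets $D$ because $M$ is cosimple.
For $d$ as stated, $\{c,u,d\}$ is a triad of $N[c,d]$.
A parallel pair of $N[c,d]$ contains $c$ or $d$, so it lies in this triad by
orthogonality, contrary to Proposition~\ref{basic}(i).
A series pair of $N[c,d]$ avoids $d$, since $N[c]$ has no coloop, so it can
only be $\{c,u\}$.
But $\{c,u\}$ is a proper subset of a triad.
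\end{proof}

A fan $G$ of a host is \emph{anchored}, with \emph{anchor} $F\in\cF_{N}$, if
$F$ is consistent with $G$, and $G$ avoids the other members of $\cF_{N}$.
The members of a covering family are anchored.
A host is \emph{straight} if every member of $\cF_{N}$ is a fan of it.
Any host that is a minor of a straight host is straight.
In a straight host, an anchored fan has its anchor as an interval, by
Proposition~\ref{shape}(ii).
If the anchor is an initial interval, we call the fan a \emph{tail}.
Thus any element of $X$ that lies in an anchored fan is the last element of a
tail.

\begin{proposition}
\label{overlap}
In a straight host, if a tail $P$ meets an anchored fan $K$ with a different
anchor, then the last element of $P$ is in $K$.
\end{proposition}

\begin{proof}
Let $y$ be the first element of $P$ that is in $K$.
It is in neither anchor, so $|K|\geq 4$, and $P$ has an interval $(p,q,y)$.
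By duality, assume that $\{p,q,y\}$ is a triangle.
Then $y$ lies in no triad of $K$, so we can write $K=(y,k_{2},k_{3},\ldots)$,
where $y$ is a spoke.
We may assume that some element $z$ follows $y$ in $P$.
The triad $\{q,y,z\}$ meets the triangle $\{y,k_{2},k_{3}\}$, so
$z\in\{k_{2},k_{3}\}$.
If $z=k_{3}$, then $|K|\geq 5$, because the anchor of $K$ avoids $y$ and $z$.
In this case the triangle $\{k_{3},k_{4},k_{5}\}$ violates orthogonality with
$\{q,y,z\}$.
Therefore $z=k_{2}$, and by Proposition~\ref{shape}(iii), $P$ runs along $K$
from $y$ onwards.
It must stop before it reaches the anchor of $K$.
\end{proof}

\begin{corollary}
\label{exchange}
If a straight host has a covering family, then each of its anchored fans is an
interval of a member of some covering family.
\end{corollary}

\begin{proof}
Start with the given fan and the members of $\cF_{N}$ other than its anchor.
Extend these fans by one element at a time, keeping them disjoint, for as long
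as possible.
Let $K_{F}$ be the resulting fan with anchor $F$.
Any $x\in X$ is the last element of a tail $P$, with anchor $F$ say.
If $x\notin K_{F}$, then the first element of $P$ outside $K_{F}$ extends
$K_{F}$, by Proposition~\ref{shape}(iii).
So this element lies in another fan $K_{F'}$, and $x\in K_{F'}$ by
Proposition~\ref{overlap}.
Thus the fans $K_{F}$ form a covering family.
\end{proof}

\section{A finite case-check theorem}
\label{proof}

By Proposition~\ref{cover}, the next result implies Theorem~\ref{main}.

\begin{theorem}
\label{strong}
If every host with at most $|E(N)|+2$ elements has a covering family, then
every host is a fan-extension of $N$ relative to $\cF_{N}$.
\end{theorem}

We assume the hypothesis of Theorem~\ref{strong} for the rest of the paper.
In the next two lemmas, $M$ is a host, $T=(s,w,t)$ is an interval of a member
of $\cF_{N}$ that forms a triangle of $N$, and the lift of $T$ is
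$\{s,t\}\cup R$, where $w\in R\subseteq C\cup w$.

\begin{lemma}
\label{series}
If $c\in R-w$, then $\{c,w\}$ is a series pair of $N[c]$, and hence of
$M\ba D$.
For every $d\in D$ in the lift of $\{c,w\}$, either $(s,c,d,w,t)$ or
$(s,w,d,c,t)$ is a fan of $N[c,d]$.
\end{lemma}

\begin{proof}
Suppose that $N[c]$, or $N[c,d]$ for some $d\in D$, is a host.
It has a covering family, so it has a fan with ends $s$ and $t$ that contains
$w$.
By Proposition~\ref{span}, the rims of this fan are $c$ and $w$, and they are
separated by a spoke in $D$.
So the host is $N[c,d]$, and the fan is one of the two in the statement.
In particular $N[c]$ is not a host, and Proposition~\ref{triad} applies.
For each $d$ that it provides, $\{c,d,w\}$ is a triad of $N[c,d]$, so the
series pair of $N[c]$ is $\{c,w\}$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}
\label{five}
If $|R|\geq 2$, then $M$ has a fan $(p,c_{1},d,c_{2},p')$ with rims
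$c_{1},c_{2}\in R$, in which $d\in D$ and $p,p'\in D\cup\{s,t\}$.
If $|R|=2$, its ends can be taken to be $s$ and $t$.
\end{lemma}

\begin{proof}
We use induction on $|R|$, for all copies of $N$ at once.
Connectivity does not increase when we take minors, so
\begin{equation}
\label{conn}
\lambda_{N[Y]}(T\cup Y)\geq\lambda_{N}(T)=2
\quad\text{for every } Y\subseteq X.
\end{equation}

Choose $c\in R-w$, and choose $d\in D$ in the lift of $\{c,w\}$.
By Lemma~\ref{series} and the symmetry between $s$ and $t$, we may assume that
$(s,c,d,w,t)$ is a fan of $N[c,d]$.
Write the lifts of its two triangles as
\[
\{s,d\}\cup R_{1}\quad\text{and}\quad\{d,t\}\cup R_{2},
\]
where $c\in R_{1}\subseteq C$ and $w\in R_{2}\subseteq (C-c)\cup w$.
Sliding $\{c,d\}$ to the two ends of the fan gives two more copies of $N$.
In $N_{1}=N[c,d]/w\ba t$, the role of $T$ is played by $(s,c,d)$, and that of
$D$ by $D_{1}=(D-d)\cup t$.
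In $N_{2}=N[c,d]/c\ba s$, these roles are played by $(d,w,t)$ and
$D_{2}=(D-d)\cup s$.
For the copy $N_{i}$, the role of $R$ is played by $R_{i}$.

\begin{sublemma}
\label{split}
$(R_{1},R_{2})$ is a partition of $R$.
\end{sublemma}

\begin{proof}
Suppose that $c'\in R_{1}\cap R_{2}$.
Then $c'\in C-c$, and we work in $N[c,c',d]$.
Here $\{s,d,c,c'\}$ and $\{d,t,w,c'\}$ are circuits, and $\{c,w,d\}$ is a
triad.
Lemma~\ref{series}, applied to $N_{2}$, shows that $\{c',w\}$ becomes a series
pair when $s$ is deleted.
By orthogonality with the first circuit, $\{c',w,s\}$ is a triad.
In the same way, $N_{1}$ and the second circuit show that $\{c',c,t\}$ is a
triad.
So the $6$-element set $T\cup\{c,c',d\}$ is spanned by $\{s,c,c',w\}$ and
cospanned by $\{c,c',w\}$.
Its connectivity is at most $4+3-6=1$, contradicting \eqref{conn}.

Thus the two lifts meet only in $d$.
By strong circuit elimination, each element of $R_{1}\cup R_{2}$ lies in a
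circuit contained in $\{s,t\}\cup R_{1}\cup R_{2}$.
The only circuit in $T\cup C$ is $\{s,t\}\cup R$, so $R=R_{1}\cup R_{2}$.
\end{proof}

Suppose that $|R|>2$.
Then $2\leq|R_{i}|<|R|$ for some $i$, and we apply the inductive hypothesis to
$N_{i}$.
This gives a fan with rims in $R_{i}$, ends in $D\cup\{s,t\}$, and middle spoke
in $D_{i}$.
The middle spoke is not $s$ or $t$, for then the triad of the fan would meet
the lift containing $R_{3-i}$ in exactly one element.
So this fan is as required.

Now suppose that $R=\{c,w\}$.
By \ref{split}, $\{s,c,d\}$ and $\{d,w,t\}$ are triangles of $M$.
It remains to show that $\{c,d,w\}$ is a triad of $M$.
If it is not, then the lift of $\{c,w\}$ contains a second element $d'\in D$.
Applying \ref{split} to $d'$, we see that either $\{s,c,d'\}$ and $\{d',w,t\}$
are triangles of $M$, or $\{s,w,d'\}$ and $\{d',c,t\}$ are.
In both cases $Z=T\cup\{c,d,d'\}$ has rank three.
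In the first case $d$ and $d'$ lie together on two distinct lines, which is
impossible as $M$ is simple.

In the second case, $\{s,d\}$ and $\{t,d'\}$ are parallel pairs of $M/C$.
So there is a copy $M/C\ba D'$ of $N$, with $D'=(D-\{d,d'\})\cup\{s,t\}$, in
which $(d,w,d')$ plays the role of $T$.
The set $\{d,w,d'\}$ spans $s$ and $t$ in $M$, so it is a basis of $Z$, and its
lift is $\{d,w,d',c\}$.
By Lemma~\ref{series}, $\{c,w\}$ is a series pair of $M\ba D'$.
Therefore $N[c,d,d']$ has a cocircuit contained in $\{c,w,s,t\}$, as well as
the cocircuit $\{c,w,d,d'\}$.
So the connectivity of $Z$ in $N[c,d,d']$ is at most $3+4-6=1$, again
contradicting \eqref{conn}.
\end{proof}

Next we show that an anchored fan meeting $X$ leads to one that can be
shortened.

\begin{lemma}
\label{shorten}
Let $M$ be a host in which no anchored fan has a removable pair.
If $x\in X$ lies in an anchored fan $G$, then $x$ is an end of $G$, and
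$N[X-x]$ is a host from which $M$ is obtained by lengthening $G-x$.
\end{lemma}

\begin{proof}
By Proposition~\ref{roles}, the internal elements of $G$ are in $E(N)$.
By that result and duality, we may assume that
$G=(x,h_{2},h_{3},h_{4},\ldots)$, where $x\in D$ is a spoke.
Suppose that $M\ba x$ is not a host, so that $x$ lies in a triad of $M$.
By orthogonality and Proposition~\ref{basic}(i), this triad is $\{x,h_{i},c\}$,
where $i\in\{2,3\}$ and $c\notin\{h_{2},h_{3}\}$.
As $h_{i}\in E(N)$ and $N$ is cosimple, $c\in C$.
If $i=2$, then $(c,x,h_{2},h_{3},\ldots)$ is an anchored fan with a removable
pair.
So $i=3$.
Now $c\notin G$ by Proposition~\ref{shape}(ii), so $|G|=4$, for otherwise the
triangle $\{h_{3},h_{4},h_{5}\}$ violates orthogonality.
Thus the anchor of $G$ is the triad $(h_{2},h_{3},h_{4})$.

Let $C'=(C-c)\cup h_{3}$.
Since $\{c,h_{3}\}$ is a series pair of $M\ba x$, the minor $M/C'\ba D$ is a
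copy of $N$ in which this anchor becomes $(h_{2},c,h_{4})$.
The lift of that triad contains $x$, by orthogonality with
$\{x,h_{2},h_{3}\}$.
By the dual of Lemma~\ref{series}, $x$ is parallel to $c$ in $M/C'$.
But $x$ is also parallel to $h_{2}$ there, so the copy of $N$ is not simple, a
contradiction.
\end{proof}

The last two lemmas supply the inductive step.

\begin{lemma}
\label{bent}
Let $M$ be a host such that all hosts with fewer elements are fan-extensions of
$N$.
If $M$ is not straight, then it is a fan-extension of $N$.
\end{lemma}

\begin{proof}
By duality, some $F\in\cF_{N}$ has an interval $T=(s,w,t)$ that is a triangle
of $N$ but not of $M$.
Let $R$ and the fan $(p,c_{1},d,c_{2},p')$ be as in Lemma~\ref{five}.
Reversing if necessary, we may assume that $c_{1}\neq w$, so $c_{1}\in C$.
By Proposition~\ref{pair}, $M'=M/c_{1}\ba d$ is a host, and $M$ is obtained
from it by lengthening the triangle $G'=(p,c_{2},p')$.
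As $M'$ is a fan-extension, it has a covering family.
Let $L'$ be the member with anchor $F$, and let $H$ be its interval from $s$ to
$t$.
By Proposition~\ref{longer}, it suffices to show that $G'$ is an interval of
$H$.

By Proposition~\ref{span}, the set of rims of $H$ is $R-c_{1}$.
If $|R|=2$, then $H$ and $G'$ are both $(s,w,t)$.
Otherwise $H$ has a triad consisting of $c_{2}$, a neighbor $q$ of $c_{2}$, and
another rim.
As $p,p'\notin R$, orthogonality gives $q\in G'$.
So $G'$ shares two elements with the triangle of $H$ whose middle element is
$c_{2}$.
The two triangles are equal, by Proposition~\ref{basic}(ii).
\end{proof}

\begin{lemma}
\label{meets}
Let $M\neq N$ be a host such that all hosts with fewer elements are
fan-extensions of $N$.
If $M$ is straight, then some anchored fan of $M$ meets $X$.
\end{lemma}

\begin{proof}
We may assume that $|X|\geq 3$, as otherwise $M$ has a covering family.

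\smallskip
\textbf{Case 1.}
For some $2$-element set $Y\subseteq X$, the minor $N[Y]$ is a host with an
anchored fan that has a removable pair.

Then $N[Y]$ has a tail $P=(g_{1},\ldots,g_{m})$ with anchor
$F=(g_{1},\ldots,g_{k})$ and with $\{g_{m-1},g_{m}\}=Y$.
Slide this pair to $\{g_{k},g_{k+1}\}$.
We obtain a copy $N'$ of $N$ in $M$ that avoids $X-Y$.
In this copy $F$ becomes $F'=(g_{1},\ldots,g_{k-1},g_{k+2})$, while the other
members of $\cF_{N}$ are unchanged.
By duality, assume that $\{g_{k-2},g_{k-1},g_{k}\}$ is a triangle of $M$.
Then $\{g_{k-2},g_{k-1},g_{k+2}\}$ is a triangle of $N'$.
It is not a triangle of $M$, by Proposition~\ref{shape}(ii) applied to $P$.
So $M$ is not straight with respect to $N'$, and Lemma~\ref{bent} shows that
$M$ has a covering family with respect to $N'$.

Let $L$ be the member with anchor $F'$, and let $H$ be its interval from
$g_{k-2}$ to $g_{k+2}$.
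By Proposition~\ref{span}, the ends of $H$ are spokes, and $g_{k-1}$ is one of
at least two rims.
So $g_{k-1}$ lies in a triad of $H$ that avoids $g_{k-2}$.
This triad contains $g_{k}$, by orthogonality.
By Proposition~\ref{shape}(ii), $H$ begins with $(g_{k-2},g_{k-1},g_{k})$, so
$F$ is consistent with $L$.
Hence all members of the covering family are anchored with respect to $N$ too.
They cover the non-empty set $X-Y$, so we are done.

\smallskip
\textbf{Case 2.}
There is no such set $Y$.

Now Lemma~\ref{shorten} applies to every host $N[Y]$ with $|Y|\leq 2$.
It follows that $N[x]$ is a host for every $x\in X$.
Indeed, if $N[c]$ were not a host for some $c\in C$, then
Proposition~\ref{triad} would give a host $N[c,d]$.
In that host $d$ lies in an anchored fan, so $N[c]$ would be a host after all.
The argument for $D$ is dual.

Choose $x\in X$ and a tail $P$ of $N[x]$ that ends with $x$.
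We show that $P$ is a fan of $M$.
If it is not, then by duality there are a triangle $S$ of $P$ and an element
$c\in C-x$ such that $S\cup c$ is a circuit of $N[x,c]$.
This matroid is simple because $N[x]$ is.
As $N[x]$ and $N[c]$ are cosimple, its only possible series pair is $\{x,c\}$.
If this is a series pair, then $x\in S$ by orthogonality, so the end $x$ is a
spoke of $P$ and lies in $D$.
But then $c$ is a coloop of $N[c]$.
Hence $N[x,c]$ is a host.

Let $Q$ be a tail of $N[x,c]$ that ends with $c$.
By Lemma~\ref{shorten}, $x$ is not internal in $Q$, so $x\notin Q$.
Since $c$ is a rim, the last three elements of $Q$ form a triad, which meets
$S$ by orthogonality.
So in $N[x]$, the anchored fan $Q-c$ meets $P$ but does not contain its last
element.
By Proposition~\ref{overlap} the two fans have the same anchor, so they are
intervals of a single fan of $N[x]$.
By Proposition~\ref{longer}, appending $c$ to this fan gives a fan of $N[x,c]$.
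Thus $S$ is a triangle of $N[x,c]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strong}]
Let $M\neq N$ be a host, and assume inductively that all hosts with fewer
elements are fan-extensions of $N$.
By Lemma~\ref{bent} we may assume that $M$ is straight, so by
Lemma~\ref{meets} some anchored fan meets $X$.
Then $M$ is obtained from a smaller host $M'$ by lengthening an anchored fan
$G'$.
This follows from Proposition~\ref{pair} if some anchored fan has a removable
pair, and from Lemma~\ref{shorten} otherwise.
The host $M'$ is straight, and it is a fan-extension of $N$.
By Corollary~\ref{exchange}, $G'$ is an interval of a member $L'$ of some
covering family of $M'$.
By Proposition~\ref{longer}, $M$ is obtained from $M'$ by lengthening $L'$.
Therefore $M$ is a fan-extension of $N$.
\end{proof}

\end{document}
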